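\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\cal C}}
\newcommand{\Lh}{\hat\Lambda}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}

\begin{document}

\begin{center}
{\Large\bf Anomalous Scaling of Power Corrections\\[4pt] in Heavy-Quark Fragmentation}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We study the renormalons of the heavy-quark fragmentation function at large moment index $N$ beyond the large-$\beta_0$ limit. We first express the ${\cal O}(N\Lambda/m)$ ambiguity of the Sudakov exponent, in the presence of arbitrary harder radiation, as the average of a single colour operator. At order $1/\beta_0^2$ the pole at $u=1/2$ turns into a branch point, and we compute the discontinuity across the cut in closed form. The discontinuity has a pole at $u=1$, so the $(N\Lambda/m)^2$ renormalon, missing in the large-$\beta_0$ limit, is present. Resumming the leading logarithms at finite $N_c$, we find that the linear power correction has two parts. One matches the pole mass and the other scales as $(N\Lambda/m)\,\alpha_s(m/N)^\gamma$, with $\gamma=3C_A/(11C_A-2N_f)$. Finally, we show that the soft functions of fragmentation and of inclusive $B$ decay, usually taken to be equal, differ by $C_FC_A\alpha_s^2/4$. This changes the fragmentation exponent at N$^3$LL accuracy.

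\section{Introduction}

The spectrum of a hadron containing a heavy quark of mass $m$ peaks at energy fractions $x$ close to one. Soft radiation and hadronization are both important there, and separating them requires control of the infrared renormalons of the Sudakov exponent.

Cacciari and Gardi~\cite{CG} showed that at large moment index $N$ the non-perturbative corrections depend on $N\Lambda/m$, and they computed the exponent in the large-$\beta_0$ limit. Its Borel transform has simple poles at $u=1/2,\,3/2,\,2,\ldots$. This led them to the non-perturbative factor
\begin{equation}
\tilde D_{\rm NP}=\exp\left\{-\epsilon_1\frac{N\Lambda}{m}-\epsilon_3\Big(\frac{N\Lambda}{m}\Big)^3-\cdots\right\}
\label{old}
\end{equation}
with constant coefficients, extending the linear correction of Nason and Webber~\cite{NW}. They argued that the poles stay simple in the full theory, and left open whether a singularity at $u=1$ appears there.

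Later progress relied on a comparison with the distribution of a heavy quark in an on-shell heavy quark, which governs inclusive $B$ decays. Gardi~\cite{Gardi05} verified that the two Sudakov exponents agree at next-to-next-to-leading logarithmic (NNLL) accuracy, and argued that they agree to all orders. The effective-theory analyses~\cite{Neubert07,FFKM}, which reach N$^3$LL, use the two-loop soft function of $B$ decay~\cite{BN}. Ref.~\cite{FFKM} also takes over its renormalon subtractions. If the equality held, the $u=1/2$ renormalon in fragmentation would be fixed by the pole mass, as it is in $B$ decay~\cite{Gardi04}. Br\"user, Liu and Stahlhofen~\cite{BLS} state that soft functions related by crossing agree at two loops, but caution that they know of no simple argument beyond that order.

Two questions about (\ref{old}) therefore call for a calculation beyond the large-$\beta_0$ limit:
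\begin{itemize}
\item Is the coefficient of $N\Lambda/m$ independent of $N$, so that the leading correction is a rigid shift of the spectrum?
\item Is the second power of $N\Lambda/m$ absent from the exponent?
\end{itemize}
We find that the answer to both is no. In fragmentation the heavy quark is in the final state, and soft gluons pull it towards its colour partners. Radiation at scales between $\Lambda$ and $m/N$ changes the direction of these partners and reduces the average pull.

We work in the expansion in $1/\beta_0$, which is where renormalons can be computed in QCD. We borrow the use of next-to-soft expansions to isolate terms linear in a gluon mass from Refs.~\cite{Caola,Makarov}. Anomalous scaling of linear power corrections is known for event shapes and energy correlators~\cite{anom}, and linear evolution equations for colour dipoles are familiar from soft-gluon cascades~\cite{MM}. We are not aware of such results for heavy-quark fragmentation.

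Section~2 fixes the definitions. Section~3 contains the renormalon calculation; its main results are Eqs.~(\ref{master}), (\ref{disc}) and~(\ref{LL}). In Sec.~4 we compute the difference between fragmentation and decay at two loops, which also gives an independent check of Sec.~3. Section~5 discusses the parametrization of power corrections, and Sec.~6 concludes.

\section{The soft function and its Borel representation}

Let $v$ be the velocity of the heavy quark and $n$ the light-cone direction that defines the fragmentation function, with $v^2=n\cdot v=1$ and $n^2=0$. Energies and angles refer to the rest frame of $v$. Soft radiation of total momentum $P_X$ gives $1-x=n\cdot P_X/m$. Omitting heavy-quark loops, the perturbative moments factorize as~\cite{Gardi05,Neubert07}
\begin{gather}
\tilde D(N,m^2)=H(m)\,S(\tau)+{\cal O}(1/N),\qquad \tau\equiv N/m,\nonumber\\
S(\tau)=\frac1{N_c}\sum_X\big|\langle X|\,{\rm T}\,[\Phi_v\Phi_n^\dagger]\,|0\rangle\big|^2\,e^{-\tau\, n\cdot P_X}.
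\label{S}
\end{gather}
Here $\Phi_v$ and $\Phi_n$ are Wilson lines running from the origin to future infinity, colours are summed, and $m$ is the pole mass. The factorization scale is implicit. The soft function of $B$ decay, $S_D(\tau)$, is obtained by making the timelike line incoming. For an operator $O$ acting on the colours and momenta of the final state, $\langle O\rangle$ denotes (\ref{S}) with $O$ inserted, divided by $S$.

We use $\beta_0=(11C_A-2N_f)/12$ and expand in $1/\beta_0$ at fixed $\beta_0\alpha_s$. The scheme-invariant Borel representation of~\cite{CG} reads
\begin{equation}
\ln S=\frac{C_F}{\beta_0}\int_0^\infty du\,T(u)\,(\Lh\tau)^{2u}B(u),\qquad
B=B_0+\frac{B_1}{\beta_0}+\cdots,
\label{borel}
\end{equation}
up to ultraviolet subtractions, which have no renormalons. Here $\Lh=e^{5/6}\Lambda_{\overline{\rm MS}}$. The factor $T(u)=1+{\cal O}(1/\beta_0)$ accounts for running beyond one loop, so that an ambiguity equal to a constant times $(\Lambda\tau)^k$ corresponds to a simple pole of $B$ at $u=k/2$. The result of~\cite{CG} is
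\begin{equation}
B_0(u)=\frac{1-u}{u}\,\Gamma(-2u).
\label{B0}
\end{equation}

A dressed gluon is a superposition of gluons of mass $\lambda$. A one-gluon result $\alpha_s f(\lambda^2)$ is converted into a Borel integral by~\cite{Beneke}
\begin{equation}
\alpha_sf(\lambda^2)\ \longrightarrow\ -\frac1{\beta_0}\int du\,\Lh^{2u}\sin\pi u\int_0^\infty\frac{d\lambda^2}{(\lambda^2)^{1+u}}\,f(\lambda^2).
\label{disp}
\end{equation}
A term linear in $\lambda$ produces a pole at $u=1/2$. We measure such terms in units of the one in the pole mass,
\begin{equation}
\delta m=-\frac{C_F\alpha_s}{2}\,\lambda,\qquad
\tau\,\delta m\ \longrightarrow\ \frac{C_F}{\beta_0}\int du\,\frac{(\Lh\tau)^{2u}}{1-2u}\quad(u\simeq1/2),
\label{dm}
\end{equation}
and denote them by $\delta$. Equation~(\ref{B0}) gives $\delta\ln S=-\tau\,\delta m$. For the decay function the relation
\begin{equation}
\delta\ln S_D=-\tau\,\delta m
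\label{dist}
\end{equation}
holds beyond the large-$\beta_0$ limit, because the ambiguity must cancel in $e^{-\tau\bar\Lambda}S_D$, where $\bar\Lambda=M-m$ and $M$ is the meson mass~\cite{Gardi04}. We use (\ref{dist}) only for comparison.

\section{Renormalons beyond the large-$\beta_0$ limit}

\subsection{Linear infrared sensitivity in the presence of radiation}

Consider one gluon of mass $\lambda\ll1/\tau$ and momentum $k$, added to any configuration of harder massless partons. Let $i$ label the lightlike lines, including $\Phi_n$. They have colour charges ${\bf T}_i$ and directions $n_i$, normalized by $n_i\cdot v=1$, at angles $\theta_i$ to $n$. The heavy line has charge ${\bf T}_Q$. Define
\begin{equation}
c_i=-\frac{{\bf T}_Q\cdot{\bf T}_i}{C_F},\qquad \C=\sum_i c_i\cos\theta_i .
\label{C}
\end{equation}
Colour conservation gives $\sum_ic_i=1$. Without radiation, $\C=1$.

The hard and collinear regions of $k$ give expansions in $\lambda^2$, up to logarithms, so linear terms come from the soft region $k\sim\lambda$~\cite{Caola}. When the gluon is real we split its weight as
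\begin{equation}
e^{-\tau\,n\cdot k}=1+\big(e^{-\tau\,n\cdot k}-1\big)
\label{split}
\end{equation}
and combine the first term with the virtual corrections. The Wilson lines absorb any recoil, so the phase space of the other partons does not depend on $k$.

We first show that this combination has no linear term. The linear self-energy of the heavy line is absorbed in the pole mass. All other diagrams with two eikonal vertices are of order $\lambda^0$. A linear term needs an eikonal vertex on some line $j$, which may be the heavy one ($n_j=v$), together with a next-to-soft vertex $V(k)$.

The coupling to the heavy line is exactly eikonal. Hence $V$ belongs to the hard amplitude or to a lightlike line $i$, and it is polynomial in $k$ apart from its dependence on $n_i\cdot k$. This remains true when line $i$ is a narrow jet~\cite{LBKD}. For $j=i$, invariance under boosts along $n_i$ and rotations about it allows only even powers of $\lambda$.

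For $j\ne i$ the eikonal vertex can lie in the same amplitude as $V$ or in the conjugate one. Line $j$ is outgoing and its colour is summed, so the two terms have the same colour factor and opposite signs. With $V$ at the point $x$, they combine into
\[
\langle0|{\rm T}A(x)A(y)|0\rangle-\langle0|A(y)A(x)|0\rangle=\theta(x^0-y^0)\,\langle0|[A(x),A(y)]|0\rangle ,
\]
the retarded propagator. Their sum is therefore proportional to
\begin{equation}
\int d^4k\,\frac{V(k)}{\big[(k^0+i0)^2-{\bf k}^2-\lambda^2\big]\,(n_j\cdot k+i0)} .
\label{ret}
\end{equation}
Integrate first along the direction $k\to k+t\,n_i$. The vertex is polynomial in $t$, and both denominators vanish only for ${\rm Im}\,t<0$. Closing the contour in the upper half plane leaves at most an arc at infinity, which is polynomial in $\lambda^2$. Thus (\ref{ret}) has no term linear in $\lambda$. This step would fail for an incoming heavy line, whose propagator is $1/(v\cdot k-i0)$.

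The second term of (\ref{split}) is $-\tau\,n\cdot k$ to the required order, so the eikonal approximation suffices. It contributes $-\tau\,n\cdot P$, where $P$ is the part linear in $\lambda$ of
\begin{equation}
\frac{\alpha_s}{4\pi^2}\int\frac{d^3k}{\omega}\,k^\mu\left[-\frac{C_F}{\omega^2}+\sum_i\frac{2C_F\,c_i}{\omega\;n_i\cdot k}-\sum_{i\neq i'}\frac{{\bf T}_i\cdot{\bf T}_{i'}\;n_i\cdot n_{i'}}{n_i\cdot k\;\,n_{i'}\cdot k}\right],
\label{Pint}
\end{equation}
with $\omega=v\cdot k$. The linear part does not depend on the ultraviolet cutoff and is Lorentz covariant. It vanishes for the last term, since no vector built from $n_i$ and $n_{i'}$ is invariant under their separate rescaling.

For the other two terms we need
\[
\int\frac{d^3k}{\omega^2}=4\pi\int_\lambda\frac{d\omega}{\omega}\sqrt{\omega^2-\lambda^2}\ \to\ -2\pi^2\lambda,\qquad
\int\frac{d^3k}{\omega\;n_i\cdot k}=4\pi\int_\lambda d\omega\;{\rm arccosh}\frac\omega\lambda\ \to\ 0,
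\]
where the arrows select the linear part. Contracting with $v$ and $n_i$ then gives
\[
\int\frac{d^3k}{\omega^3}\,k^\mu\to-2\pi^2\lambda\,v^\mu,\qquad
\int\frac{d^3k\;k^\mu}{\omega^2\;n_i\cdot k}\to-2\pi^2\lambda\,(v-n_i)^\mu ,
\]
so that
\begin{equation}
P^\mu=-\delta m\,v^\mu+2\,\delta m\sum_ic_i\,(v-n_i)^\mu .
\label{P}
\end{equation}
Since $n\cdot(v-n_i)=\cos\theta_i$, we arrive at
\begin{equation}
\boxed{\ \delta\ln S=\tau\,\delta m\,\big[\,1-2\langle\C\rangle\,\big]\ }
\label{master}
\end{equation}
The first term comes from the energy of the soft gluon and is insensitive to the other partons. The second comes from its three-momentum. For $\C=1$ they add up to $-\tau\,\delta m$, in agreement with (\ref{B0}).

\subsection{The Borel function at order $1/\beta_0^2$}

At order $1/\beta_0^2$ the linear ambiguity has two sources. If all momenta are of order $\Lambda$, dimensional analysis gives a constant times $\Lambda\tau$, which affects only the residue of the simple pole. Otherwise one dressed gluon is soft and the rest of the diagram is hard. This is described by (\ref{master}), with $\langle\C\rangle$ evaluated at order $1/\beta_0$. We now compute that average to all orders in $\beta_0\alpha_s$.

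\subsubsection{The characteristic function}

Only real emission contributes to $1-\C$. The operator is collinear safe, but it resolves the decay of a dressed gluon into a light quark pair. As in~\cite{NS}, we therefore apply (\ref{disp}) to the pair cross section at fixed invariant mass. In this subsection $k$ and $\lambda$ are the momentum and mass of the pair. Define
\[
a=n\cdot k,\qquad \rho=\frac{\lambda^2}{a^2},\qquad U=\frac{2\omega}{a}=1+\rho+\frac{k_\perp^2}{a^2},\qquad
j(k)=\frac{v}{v\cdot k}-\frac{n}{n\cdot k}.
\]
The inclusive emission probability is $(C_F\alpha_s/\pi)(da/a)\,dU\,(U-1)/U^2$, where $(U-1)/U^2=-a^2j^2/4$. To resolve the quark momentum $p$, one replaces $-j^2$ by $\frac32[-j^2-4(j\cdot p)^2/\lambda^2]$ and averages isotropically in the rest frame of $k$. We denote this average by a bar.

The pair is a colour octet, so $c_q+c_{\bar q}=C_A/2C_F$, and its distribution is symmetric under $q\leftrightarrow\bar q$. With $z_p=1-\cos\theta_p=n\cdot p/v\cdot p$ we obtain
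\begin{gather}
1-\langle\C\rangle=\frac{C_A\alpha_s}{2\pi}\int\frac{da}{a}\,e^{-\tau a}F(\rho),\label{CF}\\
F(\rho)=\frac32\int_{1+\rho}^\infty dU\left[\frac{U-1}{U^2}\,\overline{z_p}-\frac1\rho\,\overline{(j\cdot p)^2z_p}\,\right].\nonumber
\end{gather}

For the second term write $j\cdot p=\xi-\xi'$, with $\xi=v\cdot p/\omega$ and $\xi'=n\cdot p/a$. Using $z_p=2\xi'/(U\xi)$ and $\overline{p^\mu p^\nu}=k^\mu k^\nu/3-\lambda^2g^{\mu\nu}/12$,
\[
\overline{(j\cdot p)^2z_p}=-\frac{2}{3U}-\frac{\rho}{3U^2}+\overline{\xi'^2z_p}\,.
\]
Now $z_p=2/(1+{\bf r}^2)$ with ${\bf r}={\bf p}_\perp/n\cdot p$. At fixed $\xi'$ and decay azimuth, ${\bf r}$ differs from ${\bf k}_\perp/a$ by a constant. Shifting the integration variable, the last term integrates to $\frac23\ln U_{\max}$ for a large cutoff $U_{\max}$. The cutoff cancels in the sum:
\begin{equation}
\int_{1+\rho}^\infty dU\;\overline{(j\cdot p)^2z_p}=\frac23\ln(1+\rho)-\frac{\rho}{3(1+\rho)} .
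\end{equation}

For the first term set $\omega=\lambda\cosh\eta$, so that $U=2\sqrt\rho\cosh\eta$, and let $s=\sqrt{U^2-4\rho}$. From $k\cdot p=\lambda^2/2$ and $\overline{1/v\cdot p}=2\eta/|{\bf k}|$,
\[
\overline{z_p}=1-\frac{U-2}{s^2}\Big(U-\frac{4\rho\,\eta}{s}\Big)=\frac{\partial}{\partial U}\left[\frac{(2U-4\rho)\,\eta}{s}\right].
\]
The square bracket equals $-\ln\rho$ at $U=1+\rho$. Integration by parts gives
\begin{align}
\frac23F(\rho)={}&\int_{\eta_0}^\infty d\eta\;\eta\left[\frac{\sech\eta+\sech^3\eta}{\sqrt\rho}-\frac{1+\rho}{\rho}\sech^2\eta\right]\nonumber\\
&+\frac{\rho\ln\rho}{(1+\rho)^2}-\frac{2\ln(1+\rho)}{3\rho}+\frac{1}{3(1+\rho)},
\label{F}
\end{align}
where $\eta_0=-\frac12\ln\rho$. The sign of $\eta_0$ is immaterial because the integrand is odd. As $\rho\to0$, (\ref{F}) gives $F=1$, which is the result $\int_1^\infty dU\,2(U-1)/U^3$ for an undecayed gluon.

\subsubsection{The Borel transform}

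Applying (\ref{disp}) to (\ref{CF}), with Borel variable $w$,
\begin{gather}
1-\langle\C\rangle=\frac{C_A}{2\beta_0}\int dw\,(\Lh\tau)^{2w}\,\Gamma(-2w)\,R(w),\label{CB}\\
R(w)=-\frac1\sigma\int_0^\infty\frac{d\rho}{\rho^{1+w}}\,F(\rho),\qquad \sigma\equiv\frac{\pi}{\sin\pi w}.\nonumber
\end{gather}
The integral of each term of (\ref{F}) converges for $-1<w<0$. For the first line we use
\[
\int_0^\infty\frac{d\rho}{\rho^{1+\nu}}\int_{\eta_0}^\infty d\eta\,\eta\,g(\eta)=\frac{1}{2\nu}\frac{d}{d\nu}\int_{-\infty}^\infty d\eta\,e^{2\nu\eta}g(\eta).
\]
For $g=\sech\eta$, $\sech^2\eta$ and $\sech^3\eta$ the last integral is $\pi/\cos\pi\nu$, $2\pi\nu/\sin\pi\nu$ and $\pi(1-4\nu^2)/(2\cos\pi\nu)$, respectively. With $\sigma'=d\sigma/dw$, the five terms of (\ref{F}) give, in order,
\[
2\sigma-\frac{1-2w-2w^2}{1+2w}\,\sigma',\qquad-\frac{\sigma}{w(1+w)},\qquad-\sigma-w\sigma',\qquad\frac{2\sigma}{3(1+w)},\qquad-\frac\sigma3 .
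\]
Adding them,
\begin{equation}
R(w)=\frac{3-2w}{2w(1+w)}-1-\frac{3(1-w)}{2(1+2w)}\,\pi\cot\pi w .
\label{R}
\end{equation}
In particular, $R(0)=1$ and $R(1/2)=1/3$. The pole of (\ref{CB}) at $w=0$ is a logarithmic soft divergence. It marks the overlap with the region where all momenta are of order $\Lambda$.

\subsubsection{The singularities at $u=1/2$ and $u=1$}

Write (\ref{master}) as $-\tau\,\delta m+2\tau\,\delta m\,(1-\langle\C\rangle)$. By (\ref{dm}) and (\ref{CB}), the second term enters $B_1(u)$ as a convolution of $1/(1-2u')$ with $C_A\Gamma(-2w)R(w)$, at $u'+w=u$. For $u>1/2$ the pole at $u'=1/2$ lies inside the range of integration and produces a cut:
\begin{equation}
\boxed{\ {\rm Im}\,B_1(u+i0)=\frac\pi2\,C_A\,\Gamma(1-2u)\,R\big(u-\tfrac12\big),\qquad \tfrac12<u<1\ }
\label{disc}
\end{equation}

At the lower end of this interval, $R(0)=1$ implies
\begin{equation}
B(u)\simeq-\frac{1}{1-2u}\left[1+\frac{C_A}{2\beta_0}\ln(1-2u)+\frac{\rm const}{\beta_0}\right].
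\label{half}
\end{equation}
The leading renormalon is therefore not a simple pole. At the upper end, $R(1/2)=1/3$ implies
\begin{equation}
{\rm Im}\,B_1(u\pm i0)\simeq\mp\,\frac{\pi C_A}{12}\,\frac1{1-u}.
\label{one}
\end{equation}
The Borel function is thus singular at $u=1$ on both sides of the cut. We have not computed the real part of the residue, but no value of it can cancel (\ref{one}). This answers the question left open in~\cite{CG}.

Equation~(\ref{one}) has a direct meaning. By (\ref{CB}), the coefficient of the linear power correction is itself ambiguous,
\begin{equation}
\delta\langle\C\rangle=\frac{C_A}{6C_F}\,\tau\,\delta m ,
\label{dC}
\end{equation}
and a term of order $(N\Lambda/m)^2$ is needed in the exponent to compensate.

\subsection{Resummation of the leading logarithms}

The logarithm in (\ref{half}) comes from gluons with energies $\Lambda\ll\omega\ll1/\tau$. These leave the weight $e^{-\tau n\cdot P_X}$ unchanged, but they change $\C$. Harder gluons are suppressed by the weight unless they are collinear to $n$, and collinear splittings do not change $\C$. The leading logarithms are therefore generated by an energy-ordered cascade starting from $\C=1$ at $\omega\sim1/\tau$.

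Let $n_g$ be the direction of the next gluon. Its emission current is $J^a=\sum_j{\bf T}_j^a\,e_j$, with $e_j=n_j/(n_j\cdot n_g)$, summed over all lines including the heavy one. Real emission and virtual corrections change $\C$ by
\begin{equation}
d\C=\frac{\alpha_s}{\pi}\frac{d\omega}{\omega}\int\frac{d\Omega_g}{4\pi}\Big[-J^a_\mu\,\C'_{ab}\,J^{b\mu}+\tfrac12\big\{J^a\!\cdot J^a,\C\big\}\Big],
\end{equation}
where $\C'$ includes the new gluon. Coulomb phases drop out: all lines are outgoing and only one is massive, so their sum is proportional to the unit matrix.

The terms that refer to the old lines combine into $\frac12[J^a_\mu,[J^{a\mu},\C]]$. The operator $c_i$ commutes with ${\bf T}_Q+{\bf T}_i$ and with all other charges. In its double commutator we may thus replace $J^a$ by ${\bf T}_Q^a(e_Q-e_i)$, which gives
\[
\tfrac12\big[J^a_\mu,[J^{a\mu},c_i]\big]=-\frac{C_A}{2}\,W_i\,c_i,\qquad
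W_i=-(e_Q-e_i)^2=\frac{1+\cos\theta_{ig}}{1-\cos\theta_{ig}} .
\]
The sum of all the $c$'s equals one before and after the emission. The new gluon therefore carries the weight $\frac12C_A\sum_iW_ic_i$, and
\begin{equation}
d\C=\frac{C_A\alpha_s}{2\pi}\frac{d\omega}{\omega}\sum_ic_i\int\frac{d\Omega_g}{4\pi}\,W_i\,(\cos\theta_g-\cos\theta_i).
\end{equation}
Averaging over the azimuth around $n_i$ replaces $\cos\theta_g$ by $\cos\theta_i\cos\theta_{ig}$, so the angular integral equals $-\cos\theta_i$. Hence $\C$ is an eigenoperator of the cascade for any $N_c$, and no other colour structure is generated. Evolving down to a fixed scale $\mu$,
\begin{equation}
\boxed{\ \langle\C\rangle=\exp\left\{-\frac{C_A}{2\pi}\int_\mu^{m/N}\frac{d\omega}{\omega}\,\alpha_s(\omega)\right\}
=\left[\frac{\alpha_s(m/N)}{\alpha_s(\mu)}\right]^{\gamma},\qquad\gamma=\frac{C_A}{4\beta_0}\ }
\label{LL}
\end{equation}
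Together with (\ref{master}), this sums the terms $[\ln(1-2u)/\beta_0]^k$ that multiply the large-$\beta_0$ pole:
\begin{equation}
B(u)\simeq\frac{1}{1-2u}-\frac{2}{(1-2u)^{1-\gamma}} .
\label{BLL}
\end{equation}
Its expansion to first order in $\gamma$ reproduces (\ref{half}). The pole of (\ref{B0}) splits into a branch point and a pole of the opposite sign.

This is compatible with the scaling law of~\cite{CG}. That law was used there to exclude anomalous dimensions, because it forbids logarithms of $m$ at fixed $N\Lambda/m$. It does not forbid powers of $\alpha_s(m/N)$, which is itself a function of $N\Lambda/m$.

\section{Fragmentation versus decay at two loops}

Equations (\ref{dist}) and (\ref{master}) cannot both hold if $S=S_D$. We now compute the difference directly, without using Sec.~3.

\subsection{The Sudakov exponent}

Replacing the outgoing heavy quark by an incoming antiquark reverses the sign of $i0$ in the heavy propagators and changes nothing else. Tree amplitudes are unaffected, and purely virtual diagrams are scaleless. At order $\alpha_s^2$ only the one-loop amplitude for the emission of a single gluon can differ.\footnote{The full one-loop soft current with massive lines is computed in~\cite{BCM}. We need only its change under crossing.} Its non-vanishing part is proportional to $C_A$.

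In the difference, one heavy propagator is replaced by a delta function. Let the emitted gluon have momentum $k$, with $k^2=0$, and polarization $e$, and normalize the tree amplitude to $e\cdot j(k)$. Introduce a static loop momentum $l=(0,{\bf l})$ and
\[
q=k-l,\qquad a'=n\cdot q+i0,\qquad j'=j(q),\qquad Q={\bf q}^2-\omega^2-i0 .
\]
In $4-2\epsilon$ dimensions the difference of the amplitudes is
\begin{align}
\Delta(e)=\frac{C_Ag^2}{2}\int\frac{d^{3-2\epsilon}l}{(2\pi)^{3-2\epsilon}}\bigg\{&\frac{2\,[\omega\,e\cdot j'-(q\cdot e)(v\cdot j')-(k\cdot j')(v\cdot e)]}{Q\,{\bf l}^2}\nonumber\\
&+\frac{(v\cdot e)(v\cdot j')}{\omega\,Q}+\frac1{{\bf l}^2}\Big[\frac{n\cdot e}{aa'}-\frac{v\cdot e}{\omega^2}\Big]\bigg\}.
\label{Delta}
\end{align}
The first term comes from the three-gluon vertex. The others come from emission off a Wilson line underneath a virtual gluon. We have dropped a scaleless phase proportional to $\int d^{3-2\epsilon}l/({\bf l}^2\,n\cdot l)$.

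Two properties check (\ref{Delta}). The integrand vanishes for $e=k$, when the first numerator is $(Q-{\bf l}^2)\,v\cdot j'$. At small ${\bf l}$ the first term is the Born correction in the potential $-C_A\alpha_s/2r$ between the gluon and the heavy quark, which fixes the sign and normalization.

The interference with the tree amplitude sets $e=j(k)$. With $z=a/\omega$, and in units $\omega=1$, the braces become
\begin{gather}
\frac{G(a')}{Q\,{\bf l}^2}+\Big(1-\frac1z\Big)\Big(1-\frac1{a'}\Big)\frac1Q+\frac1{{\bf l}^2}\Big[\frac1{za'}-1+\frac1z\Big],\label{integrand}\\
G(a')=2\Big[-1+\frac{a'-1}{z}-\frac{1-z}{a'}\Big].\nonumber
\end{gather}
We combine denominators with a Feynman parameter, continue $\omega$ and $a$ to the positive imaginary axis at fixed $z$, and integrate over the components of ${\bf l}$ transverse to ${\bf n}$. All integrals then contain the factor
\[
{\cal N}=i\,e^{i\pi\epsilon}\,\frac{\Gamma(\frac12+\epsilon)}{(4\pi)^{3/2-\epsilon}} .
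\]
In units of ${\cal N}$ they are
\begin{gather*}
\int\frac{f(a')}{Q\,{\bf l}^2}=\int_0^1\frac{dx}{x^{1+2\epsilon}}\Big[f\big((1-x)z+x(1+i\zeta)\big)\Big]_\zeta,\qquad
\int\frac1Q=\frac{2}{1-2\epsilon},\qquad\int\frac1{Qa'}=-\frac1\epsilon,\\
\int\frac1{{\bf l}^2a'}=-\frac{\sqrt\pi\,\Gamma(\epsilon)\,z^{-2\epsilon}}{\Gamma(\frac12+\epsilon)\cos\pi\epsilon}
=2z\int_0^\infty\frac{dt}{t^{1+2\epsilon}}\left[\frac1{z+t(1+i\zeta)}\right]_\zeta .
\end{gather*}
Here $[\ldots]_\zeta$ is the average over real $\zeta$ with weight proportional to $(1+\zeta^2)^{-1-\epsilon}$. The last equality follows from Cauchy's beta integral.

The polynomial part of $G$ and the second term of (\ref{integrand}) add up to $1/\epsilon$. Substituting $x=t/(1+t)$ in the remainder, we find $\Delta(j)=\frac12C_Ag^2\,{\cal N}\,\omega^{-2-2\epsilon}h(z)$, with
\begin{equation}
h(z)=\frac1\epsilon+2\int_0^\infty\frac{dt}{t^{1+2\epsilon}}\left[\frac{1-(1-z)(1+t)^{2\epsilon}}{z+t(1+i\zeta)}\right]_\zeta
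=-2\ln\frac2z+{\cal O}(\epsilon).
\label{h}
\end{equation}
In the last step the pole cancels against the region $t\to0$, and at $\epsilon=0$ the average replaces $1+i\zeta$ by $2$. The function $h$ is real. It has no $1/z$ singularity at any order in $\epsilon$, since the numerator vanishes at $z=t=0$.

The interference involves ${\rm Re}\,{\cal N}=-\epsilon/8+{\cal O}(\epsilon^2)$ and so vanishes in four dimensions at fixed $k$. The energy integral, however, supplies a pole. As $\epsilon\to0$,
\begin{align}
\ln\frac{S}{S_D}&=-\frac{C_Fg^2}{8\pi^2}\int_0^2dz\int_0^\infty d\omega\,\omega^{1-2\epsilon}\,e^{-\tau\omega z}\;2\,{\rm Re}\,\Delta(j)\nonumber\\
&=-\frac{C_FC_Ag^4}{8\pi^2}\,\frac\epsilon4\,\Gamma(-4\epsilon)\int_0^2dz\,\ln\frac2z=\frac{C_FC_A}{4}\,\alpha_s^2 .
\label{const}
\end{align}

Crossing changes the anomalous dimension of the amplitude only by an imaginary term~\cite{BN09}. The ratio $S/S_D$ is thus independent of the factorization scale, and the coupling in (\ref{const}) is $\alpha_s(m/N)$. Expanding it around $\alpha_s(m)$, the logarithmic terms of the two exponents first differ by
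\begin{equation}
\pi^2\beta_0\,C_FC_A\left(\frac{\alpha_s(m)}{\pi}\right)^3\ln N .
\label{N3LL}
\end{equation}
This is an N$^3$LL term. Our result respects the NNLL agreement verified in~\cite{Gardi05}, but it contradicts the all-order equality proposed there. It also contradicts the equality of the two-loop constants assumed in~\cite{Neubert07,FFKM} and stated in~\cite{BLS}.\footnote{To our recollection, a mismatch proportional to $\pi^2C_FC_A$ has been noted between the two-loop constant of $H(m)$ extracted in~\cite{Neubert07}, assuming $S=S_D$, and its direct calculation (see~\cite{FFKM,HPPS}). Equation~(\ref{const}), which equals $4\pi^2C_FC_A(\alpha_s/4\pi)^2$, has this form. We have not repeated that comparison.}

\subsection{A check of the anomalous dimension}

Give the static gluon in (\ref{integrand}) a mass, ${\bf l}^2\to{\bf l}^2+\lambda^2$ in its propagator. To obtain the term linear in $\lambda$, we take the part of order ${\bf l}^0$ of the factor multiplying this propagator, average it over directions, and multiply by $-\lambda/4\pi$.

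We have $Q={\bf l}^2-2{\bf k}\cdot{\bf l}-i0$ and $a'=z+{\bf n}\cdot{\bf l}$. The angular averages of ${\bf l}^2/({\bf k}\cdot{\bf l}+i0)^2$ and ${\bf l}/({\bf k}\cdot{\bf l}+i0)$ are $-1$ and ${\bf k}$. Using $G(z)=2-4/z$ and $G'(z)=2/z^2$, the average is
\[
\frac{G(z)}4-\frac{1-z}{2}\,G'(z)+\frac1{z^2}-1+\frac1z=\frac1z-\frac12=-\frac12\,j^2 .
\]
Relative to decay, the emission probability in fragmentation is therefore multiplied by $1-(C_A/C_F)\,\delta m/\omega$. Integrating by parts in $\omega$, and leaving the endpoint $\omega\sim\lambda$ to the region where both gluons are soft,
\begin{align}
\delta\ln\frac S{S_D}&=-\delta m\,\frac{C_A\alpha_s}{2\pi}\int_0^2dz\Big(\frac2z-1\Big)\int\frac{d\omega}{\omega^2}\,e^{-\tau\omega z}\nonumber\\
&=\tau\,\delta m\,\frac{C_A\alpha_s}{\pi}\int\frac{da}{a}\,e^{-\tau a}.
\end{align}
Equations (\ref{dist}) and (\ref{master}) predict $2\tau\,\delta m\,(1-\langle\C\rangle)$ for this quantity. With (\ref{CF}) and $F(0)=1$ the two expressions coincide. Section~3 obtained the effect from real soft emission, while here it follows from a virtual exchange and the known property (\ref{dist}) of $B$ decay.

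\section{Implications for phenomenology}

Following~\cite{CG}, we assume that the non-perturbative corrections have the same dependence on $N$ as the ambiguities they cancel. For $\Lambda\ll m/N$, Eqs.~(\ref{master}), (\ref{dC}) and (\ref{LL}) then replace (\ref{old}) by
\begin{gather}
\tilde D_{\rm NP}=\exp\left\{-\frac Nm\Big[K(m/N)-\bar\Lambda\Big]-\epsilon_2\Big(\frac{N\Lambda}m\Big)^2-\cdots\right\},\label{new}\\
K(m/N)=K(\mu)\left[\frac{\alpha_s(m/N)}{\alpha_s(\mu)}\right]^{\gamma}.\nonumber
\end{gather}
The coefficient $\epsilon_2$ may also depend logarithmically on $m/N$.

The ambiguity $-\delta m$ of $\bar\Lambda$ cancels the first term of (\ref{master}). It represents the energy taken from the radiation to form the meson. The parameter $K$ is the mean momentum transferred to the heavy hadron along ${\bf n}$, and its ambiguity cancels the second term. For four light flavours $\gamma=9/25$, so $K$ grows by $28\%$ over a range of $N$ in which $\alpha_s(m/N)$ doubles. It also differs between charm and bottom at equal $N$.

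A subtraction taken over from $B$ decay removes $-\tau\,\delta m$ from the exponent. This is correct at leading order in $1/\beta_0$ because $1-2\langle\C\rangle=-1$ there. Beyond that order it leaves the ambiguity $2\tau\,\delta m\,(1-\langle\C\rangle)$.

The fits of~\cite{CG} returned a small $\epsilon_2$. They used a constant $\epsilon_1$ and a Borel function that is regular at $u=1$, so this does not conflict with (\ref{one}). We have not refitted the data with (\ref{new}).

\section{Conclusions}

We have extended the renormalon analysis of heavy-quark fragmentation at large $x$ beyond the single dressed gluon. The large-$\beta_0$ picture changes in three ways:
\begin{itemize}
\item The leading renormalon splits into a pole and a branch point. Part of the $N\Lambda/m$ correction scales as $\alpha_s(m/N)^{C_A/4\beta_0}$, so it is not a rigid shift of the spectrum.
\item A renormalon at $u=1$ is present at order $1/\beta_0^2$, and the exponent requires a term in $(N\Lambda/m)^2$.
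\item The soft functions of fragmentation and of $B$ decay differ at two loops, and their Sudakov logarithms differ from N$^3$LL on.
\end{itemize}

The discontinuity (\ref{disc}) is exact at order $1/\beta_0^2$, and (\ref{const}) is exact at two loops. Equation~(\ref{BLL}) has leading-logarithmic accuracy; beyond it, correlated soft gluons may introduce operators other than $\C$. The constant in (\ref{half}) and the real part of the residue at $u=1$ remain to be computed. Our $u=1$ singularity arises from a final-state effect, so it does not decide whether the heavy-quark kinetic energy has a renormalon~\cite{invisible}.

\end{document}
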